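\documentclass[onecolumn,12pt,journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ts}{\tau^*_{\mathrm{s}}}
\newcommand{\tA}{\tau_{\mathrm{A}}}

\begin{document}
\title{Interference-Free Delivery from Coded Transmitter Caches in Partially Connected Linear Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a linear network in which each of $K$ receivers hears $L$ consecutive transmitters. Transmitters and receivers cache fractions $\mu_T$ and $\mu_R$ of a library, and delivery is possible only if $L\mu_T+\mu_R\ge1$. Earlier schemes reach the interference-free normalized delivery time (NDT) $1-\mu_R$ when $c\mu_T+\mu_R\ge1$, for a constant $c<2$. We show that $(L-1)\mu_T+\mu_R\ge1$ suffices, and that this threshold is sharp as $K\to\infty$ for arbitrary cache placement. The scheme stores each file as a tuple of polynomials that satisfies parity checks modeled on the network, and delivers it by evaluating the polynomials at a modified channel matrix. In the remaining wedge of cache sizes we reduce the known multiplicative gap from 2 to $4/3$ for placements that do not mix files. For these placements we also find the optimal NDT on the feasibility boundary for every $L$, and at all cache sizes for $L=2$. The results extend in part to heterogeneous and fully connected networks.
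\end{abstract}

\begin{IEEEkeywords}
Coded caching, partially connected network, interference neutralization, normalized delivery time.
\end{IEEEkeywords}

\section{Introduction}
Storing files at the edge of a wireless network moves traffic out of the busy hours, and it also gives new ways to handle interference. Receiver caches create coded multicasting opportunities \cite{MN}. Transmitter caches allow nodes that hold the same bits to zero-force jointly \cite{MNIC}. For fully connected networks, the resulting tradeoff between storage and latency was bounded in \cite{NMA,XTL,HND,STS}. In the zero-forcing schemes of this line of work, cooperation is bought by replication: a bit that is nulled at $p-1$ receivers is stored at $p$ transmitters.

Partially connected networks have been studied with Wyner-type connectivity \cite{WTS,LEE} and with general connectivity \cite{ALSC}. Xu, Tao and Zheng \cite{XTZ} introduced the $(K+L-1)\times K$ linear network with caches at all nodes. They achieved a normalized delivery time (NDT) within a factor of 2 of the lower bound $1-\mu_R$, and met this bound when $\mu_T+\mu_R\ge1$. Cheng \emph{et al.} \cite{CXHZW} used placement delivery arrays to reduce the subpacketization. On a grid of cache sizes they also met the bound under the weaker condition $\frac LK\lceil\frac KL\rceil\mu_T+\mu_R\ge1$. To our knowledge these are the best results for this network. Both use uncoded placement, and both need a transmitter to store more than half of the library to meet the bound when $\mu_R=0$.

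In this paper we show that with coded placement a fraction $1/(L-1)$ is enough, which is barely more than the fraction $1/L$ needed to deliver at all. Our contributions are as follows.
\begin{itemize}
\item We prove that the optimal NDT is $1-\mu_R$ whenever $(L-1)\mu_T+\mu_R\ge1$ (Theorem~\ref{thm:main}). No smaller transmitter cache has this property for all $K$, even with arbitrary coding (Theorem~\ref{thm:tree}).
\item For placements that do not mix files, our NDT is optimal on the boundary $L\mu_T+\mu_R=1$ and within a factor of $4/3$ everywhere (Theorem~\ref{thm:gap}). The boundary result also holds for arbitrary placement as the library grows.
\item For $L=2$ we determine the whole tradeoff for every $K$. The formula is exact for placements that do not mix files, and is accurate to $2/N$ for arbitrary placements of $N$ files (Theorem~\ref{thm:two}).
\item We extend the scheme to heterogeneous and fully connected networks. We also show that mixing files can gain a factor approaching $2-1/L$ when the library is small.
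\end{itemize}
For $L\ge3$ we do not determine the optimal NDT in the open wedge $(L-1)\mu_T<1-\mu_R<L\mu_T$.

The scheme builds on known ideas. Signal spaces spanned by monomials in the channel coefficients come from asymptotic interference alignment \cite{CJ}. Cancelling interference from nodes that hold only linear combinations of the data is the idea of aligned interference neutralization \cite{GJJC} and aligned network diagonalization \cite{SA}. In those works a first wireless hop creates the combinations, and they mix different messages. The new ingredient here is a code for a single file that is fixed before the demands and the channel are known, and that can then be steered to any one receiver. For $L=2$ we use the zero-forcing chains of El Gamal, Annapureddy and Veeravalli \cite{EAV}, with a placement that does not depend on the demands.

Section~\ref{sec:model} gives the model. Section~\ref{sec:scheme} presents the main scheme and its optimality, and Section~\ref{sec:two} treats $L=2$. Section~\ref{sec:ext} contains the extensions, and Section~\ref{sec:conc} concludes. The technical proofs are in the appendices.

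Notations: $[a:b]=\{a,\ldots,b\}$, $x^+=\max\{x,0\}$, and $X_{\mathcal S}=(X_j)_{j\in\mathcal S}$. Logarithms are to base 2.

\section{System Model}\label{sec:model}
\subsection{Network Model}
We use the model of \cite{XTZ}, with $2\le L\le K$. Receiver $i\in[0:K-1]$ hears the transmitters in $\cT_i=[i:i+L-1]$ and observes
\[
Y_i(t)=\sum_{j\in\cT_i}h_{i,j}(t)X_j(t)+Z_i(t),
\]
where $Z_i(t)$ is white $\mathcal{CN}(0,1)$ noise. The coefficients $h_{i,j}(t)$ are known at all nodes and are i.i.d.\ over $i,j,t$ with a continuous distribution. Hence a nonzero polynomial in them is almost surely nonzero. For the lower bounds we make the regularity assumption $\mathbb E\big|\log|h_{i,j}(t)|\big|<\infty$. We write $\mathbf H(t)$ for the array of coefficients in slot $t$; its row $i$ is $(h_{i,j}(t))_{j\in\cT_i}$.

\subsection{Caching and Delivery Model}
The library $\cW=(W_0,\ldots,W_{N-1})$ consists of $N\ge K$ independent uniform files of $F$ bits. Before the demands and the channel are known, transmitter $j$ stores a function $U_j$ of $\cW$ of at most $\mu_TNF$ bits, and receiver $i$ stores a function $V_i$ of at most $\mu_RNF$ bits. Then receiver $i$ requests $W_{d_i}$. Transmitter $j$ maps $U_j$, the demand vector $\mathbf d$ and the channel to a codeword of length $T$ and average power at most $P$. Each receiver decodes from its observations and its cache. A scheme is feasible if, for every $\mathbf d$ and almost every channel realization, the error probability vanishes as $F\to\infty$.

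A placement is \emph{separate} if it does not mix files, that is, if $U_j=(U_{j,n})_n$ and $V_i=(V_{i,n})_n$, where $U_{j,n}$ and $V_{i,n}$ are arbitrary functions of $W_n$. This is the type of placement assumed in \cite{STS}, and it includes every uncoded placement.

We describe a pair of cache sizes by
\[
\rho=L\mu_T+\mu_R-1,\qquad \delta=1-\mu_R-(L-1)\mu_T .
\]
Feasibility requires $\rho\ge0$, which we assume throughout. Note that
\begin{equation}\label{eq:coord}
\mu_T=\delta+\rho,\qquad 1-\mu_R=L\delta+(L-1)\rho .
\end{equation}

\subsection{Performance Metric}
\begin{definition}[\cite{STS,XTZ}]
The NDT of a feasible scheme is $\tau=\lim_{P\to\infty}\limsup_{F\to\infty}\max_{\mathbf d}T\log P/F$. We denote its infimum over all schemes by $\tau^*(\mu_T,\mu_R)$, and its infimum over schemes with separate placement by $\ts(\mu_T,\mu_R)$.
\end{definition}

Clearly $\tau^*\le\ts$. Both vanish at $(0,1)$, and both are convex by memory sharing. From \cite[Lemma 2 and Theorem 1]{XTZ} we use
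\begin{equation}\label{eq:known}
\tau^*\ge1-\mu_R,\qquad \ts(1/L,0)\le 2-1/L .
\end{equation}

We describe our schemes in the following noiseless form.

\begin{definition}
A \emph{$(D,S,T_0)$ linear scheme} represents each file by a vector $\mathbf w_n\in\mathbb C^D$. Each transmitter stores $NS$ fixed linear combinations, with integer coefficients, of the entries of these vectors. In each of $T_0$ slots it sends a linear combination of its stored symbols, with coefficients that depend on the demand and the channel. At each receiver $i$, some $D$ of the $T_0$ noiseless outputs form a vector $\mathbf A_i\mathbf w_{d_i}$, where $\mathbf A_i$ is almost surely invertible.
\end{definition}

\begin{lemma}\label{lem:bits}
If a $(D,S,T_0)$ linear scheme exists, then $\tau^*(\mu_T,0)\le T_0/D$ for all $\mu_T>S/D$. The same holds for $\ts$ if each stored symbol involves only one file.
\end{lemma}

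The proof is in Appendix A. We also use the following consequence of convexity.

\begin{remark}\label{rem:closure}
Let $\mu_0>1/L$. If $\ts(\mu_T,0)\le c$ for all $\mu_T>\mu_0$, then $\ts(\mu_0,0)\le c$. Indeed, we can share memory with the point $(1/L,0)$ and let the weight of that point tend to zero.
\end{remark}

\section{Achievable Scheme Based on Polynomial Caching}\label{sec:scheme}
In this section we achieve NDT 1 at $(\mu_T,\mu_R)=(1/(L-1),0)$. The other cache sizes then follow by memory sharing.

\subsection{Caching Strategy}
Introduce an indeterminate $z_{i,j}$ for each link, and let $\mathbf z$ be the array of these $\nu=KL$ indeterminates. Let $\mathcal P_m$ be the space of polynomials in $\mathbf z$ with rational coefficients and degree less than $m$ in each indeterminate. Its dimension is $m^\nu$. Let $\mathcal C$ be the space of tuples $\mathbf u=(u_0,\ldots,u_{K+L-2})$ of polynomials in $\mathcal P_m$ that satisfy the identities
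\begin{equation}\label{eq:check}
\sum_{j\in\cT_i}z_{i,j}\,u_j(\mathbf z)=0,\qquad i\in[0:K-1].
\end{equation}
Each left-hand side lies in $\mathcal P_{m+1}$. Therefore
\begin{equation}\label{eq:dim}
D=\dim\mathcal C\ge(K+L-1)m^\nu-K(m+1)^\nu=(L-1-o(1))m^\nu
\end{equation}
as $m\to\infty$. Fix a large $m$ and a basis $\mathbf u^{(1)},\ldots,\mathbf u^{(D)}$ of $\mathcal C$ with integer coefficients.

File $n$ is encoded as $\mathbf u_n=\sum_{\ell=1}^D w_{n,\ell}\mathbf u^{(\ell)}$, which satisfies \eqref{eq:check}. Transmitter $j$ stores the $S=m^\nu$ coefficients of the $j$th component $u_{n,j}$, for every $n$. This placement is separate, and $S/D\le1/(L-1)+o(1)$.

\subsection{Content Delivery by Polynomial Evaluation}
We begin with an example.

\begin{example}
($6\times4$ network with $L=3$) There are 12 indeterminates and four checks. A file fills about $2m^{12}$ symbols, and a transmitter stores $m^{12}$ of them. If each transmitter sent the value of its polynomial at $\mathbf z=\mathbf H(t)$, the file would vanish at all four receivers. To reach receiver 2, the transmitters first overwrite row 2 of $\mathbf H(t)$ with other numbers. The file still vanishes at receivers 0, 1 and 3, while receiver 2 observes $h_{2,2}u_2+h_{2,3}u_3+h_{2,4}u_4$. The three gains no longer appear in the arguments of the polynomials, so over many slots the receiver can separate $u_2,u_3,u_4$. The checks then give $u_1$, $u_0$ and $u_5$. All receivers can be served in this way at once, which gives NDT 1 at $(1/2,0)$. Memory sharing gives NDT $2/3$ at $(1/3,1/3)$, where \cite[Example 1]{XTZ} obtains $7/9$.
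\end{example}

In general we use $T_0=D$ slots. Let $\mathbf H^{(k)}(t)$ be $\mathbf H(t)$ with row $k$ replaced by a constant vector $\mathbf g_k(t)\in\mathbb C^L$. Transmitter $j$ sends
\[
X_j(t)=\sum_{k=0}^{K-1}u_{d_k,j}\big(\mathbf H^{(k)}(t)\big),
\]
which is a linear combination of its stored symbols. For $i\ne k$, row $i$ of $\mathbf H^{(k)}(t)$ is the true channel of receiver $i$. By \eqref{eq:check}, the $k$th term therefore vanishes at receiver $i$. Hence the noiseless output of receiver $k$ is $\mathbf A_k\mathbf w_{d_k}$, where
\[
[\mathbf A_k]_{t,\ell}=\sum_{j\in\cT_k}h_{k,j}(t)\,u_j^{(\ell)}\big(\mathbf H^{(k)}(t)\big).
\]

\begin{lemma}\label{lem:rank}
The vectors $\mathbf g_k(t)$ can be chosen so that every $\mathbf A_k$ is almost surely invertible.
\end{lemma}

\begin{IEEEproof}
Fix $k$. With new indeterminates $\mathbf x=(x_j)_{j\in\cT_k}$, put $f_\ell(\mathbf x,\mathbf z)=\sum_{j\in\cT_k}x_ju_j^{(\ell)}(\mathbf z)$. We claim that $f_1,\ldots,f_D$ are linearly independent over $\mathbb C$.

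Suppose that $\sum_\ell c_\ell f_\ell=0$, and let $\mathbf u=\sum_\ell c_\ell\mathbf u^{(\ell)}$. Then $u_j=0$ for $j\in[k:k+L-1]$. The $K-1$ checks with $i\ne k$ now form a square homogeneous system in the other $K-1$ components. Its determinant is nonzero, because it contains the monomial $\prod_{i<k}z_{i,i}\prod_{i>k}z_{i,i+L-1}$. Thus $\mathbf u=0$, and all $c_\ell$ are zero.

Any $D$ linearly independent functions have a nonsingular evaluation matrix at some $D$ points. Hence $\det[f_\ell(\mathbf x(t),\mathbf z(t))]_{t,\ell}$ is a nonzero polynomial in the variables $(\mathbf x(t),\mathbf z(t))_{t=1}^D$. Fix row $k$ of each $\mathbf z(t)$ to a value $\mathbf g_k(t)$ in such a way that this polynomial stays nonzero. We obtain $\det\mathbf A_k$ by substituting distinct channel coefficients for the remaining variables, so $\det\mathbf A_k\ne0$ almost surely.
\end{IEEEproof}

We thus have a $(D,m^\nu,D)$ linear scheme for every large $m$. Lemma~\ref{lem:bits}, \eqref{eq:dim} and Remark~\ref{rem:closure} give
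\begin{equation}\label{eq:corner}
\ts\big(1/(L-1),0\big)\le1 .
\end{equation}

\subsection{Achievable NDT and Optimality}
\begin{theorem}\label{thm:main}
(Achievable NDT) For all $N\ge K\ge L\ge2$ and all feasible cache sizes,
\[
\tau^*\le\ts\le\tA\triangleq1-\mu_R+(L-1)\big[1-\mu_R-(L-1)\mu_T\big]^+ .
\]
In particular, $\tau^*=1-\mu_R$ whenever $(L-1)\mu_T+\mu_R\ge1$.
\end{theorem}

\begin{IEEEproof}
If $\delta\le0$, share memory between $(0,1)$ and $(1/(L-1),0)$ with weights $\mu_R$ and $1-\mu_R$. By \eqref{eq:corner} the NDT is $1-\mu_R$, which is optimal by \eqref{eq:known}. If $\delta>0$, use the points $(0,1)$, $(1/L,0)$ and $(1/(L-1),0)$ with weights $\mu_R$, $L\delta$ and $(L-1)\rho$. By \eqref{eq:coord} the weights sum to one and give the right cache sizes. The NDT is $(2L-1)\delta+(L-1)\rho=1-\mu_R+(L-1)\delta$.
\end{IEEEproof}

The next two theorems give lower bounds in the wedge $\delta>0$. Define
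\[
\Delta_\kappa=\sum_{i=1}^{\kappa}\lfloor\log i\rfloor ,
\]
the sum of the depths of the nodes of a complete binary tree with $\kappa$ nodes.

\begin{theorem}\label{thm:tree}
(Sharpness of the Threshold) For every $\kappa\in[2:K]$,
\[
\ts\ge1-\mu_R+\frac{\kappa\delta-\mu_T}{\Delta_\kappa},\qquad
\tau^*\ge1-\mu_R+\frac{\kappa(\delta-1/N)-\mu_T}{\Delta_\kappa}.
\]
In particular, $\tau^*=1-\mu_R$ is possible only if $(L-1)\mu_T+\mu_R\ge1-2/K$.
\end{theorem}

\begin{theorem}\label{thm:gap}
(Boundary and Multiplicative Gap)
\begin{enumerate}
\item[(a)] For all feasible cache sizes, $\tA\le\frac43\ts$.
\item[(b)] If $L\mu_T+\mu_R=1$, then $\ts=\tA=(2-1/L)(1-\mu_R)$.
\item[(c)] If $L\mu_T+\mu_R=1$, then $\tA/\big(1+\binom L2/N\big)\le\tau^*\le\tA$.
\end{enumerate}
\end{theorem}

Theorems~\ref{thm:tree} and~\ref{thm:gap} are proved in Appendices C and D, using the entropy inequalities of Appendix B.

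\begin{remark}[Complexity]
The scheme needs only the current channel state at the transmitters. However, its block length is about $(L-1)m^{KL}$ with $m\to\infty$. It establishes a fundamental limit and does not replace the one-shot schemes of \cite{CXHZW} in practice.
\end{remark}

\subsection{Comparison with Other Works}
The schemes of \cite{XTZ} are built at the points $(p/L,q/L)$ with $p\in[1:L]$ and $q\in[0:L-1]$. They achieve $(1-\frac1L+\frac1{q+1})(1-\frac qL)$ for $p=1$, and $(L-q)/\min\{p+q,L\}$ for $p\ge2$. Theorem~\ref{thm:main} shows that $\tau^*=1-q/L$ at all of these points except $(p,q)=(1,0)$. At that point, Theorem~\ref{thm:gap} shows that their value $2-1/L$ is optimal among separate placements, and among all placements as $N\to\infty$.

The schemes of \cite{CXHZW} achieve $(1-\mu_R)/\min\{1,\mu_R+\frac LK\lceil\frac KL\rceil\mu_T\}$ on their grid. The coefficient of $\mu_T$ is 1 when $L$ divides $K$ and is always below 2, whereas ours is $L-1$. For example, let $K=20$, $L=10$ and $\mu_R=0$. Memory sharing among all the schemes of \cite{XTZ,CXHZW} gives NDT $2-\mu_T$, which reaches 1 only at $\mu_T=1$. Theorem~\ref{thm:main} gives NDT 1 from $\mu_T=1/9$ onward.

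\section{Optimal NDT for Receiver Connectivity Two}\label{sec:two}
For $L=2$, Theorem~\ref{thm:main} gives only the line $\tA=2-\mu_T$ at $\mu_R=0$. We now improve this line to the optimal curve with an uncoded placement. We take $\mu_R=0$ until the theorem is stated.

\subsection{Dyadic Caching Strategy}
Fix $r\ge1$ and put $M=2^r-1$. Split each file into $2M$ symbols, indexed by the pairs $(s,c)$ with $s\in[1:r]$ and $c\in[0:2^s-1]$. Symbol $(s,c)$ is stored at every transmitter $j\not\equiv c\pmod{2^s}$. Each transmitter therefore stores $2M-r$ symbols of each file.

Consider receiver $i$ and symbol $(s,c)$, and let $l=(i-c)\bmod2^s$. The symbol is held by the $l$ transmitters $i,i-1,\ldots$ to the left and by the $2^s-1-l$ transmitters $i+1,i+2,\ldots$ to the right, as far as these exist. Label the symbol by the longer side: put $v=-l$ if $l\ge2^{s-1}$, and $v=2^s-1-l$ otherwise. For fixed $s$, each label with $2^{s-1}\le|v|<2^s$ occurs once. So at each receiver the labels $\pm1,\ldots,\pm M$ occur once each.

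\subsection{Content Delivery by Zero-Forcing Chains}
A symbol with label $v>0$ is sent to receiver $i$ by transmitter $i+1$. Transmitter $i+2$ cancels it at receiver $i+1$, transmitter $i+3$ cancels it at receiver $i+2$, and so on up to transmitter $i+v$. For $v<0$, transmitters $i,i-1,\ldots,i+v+1$ are used in the same way. A chain stops early if it reaches the end of the network. In both cases the only unintended receiver that can hear the symbol is $i+v$.

As in \cite{EAV}, we let the chains end at idle receivers. In slot $t\in[0:2M]$, the receivers $i\equiv t\pmod{2M+1}$ are idle. Every other receiver $i$ is sent its symbol with label $v\equiv t-i\pmod{2M+1}$. All interference falls on idle receivers, and each receiver collects all its symbols. This is a $(2M,2M-r,2M+1)$ linear scheme. By Lemma~\ref{lem:bits} and Remark~\ref{rem:closure}, or by \eqref{eq:known} when $r=1$, we achieve the point
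\[
\Pi_r:\quad(\mu_T,\tau)=\Big(1-\frac r{2^{r+1}-2},\ 1+\frac1{2^{r+1}-2}\Big).
\]

We need one more point. Split each file into $K+1$ symbols, and omit symbol $c$ only at transmitter $c$. Receiver $i$ is sent symbol $c$ by a chain that runs to the right end of the network if $c\le i$, and to the left end otherwise. No receiver is disturbed, so we achieve the point $\Pi_\infty=(K/(K+1),1)$.

\subsection{Optimal NDT}
\begin{theorem}\label{thm:two}
(Optimality) For $L=2$, all $N\ge K\ge2$ and all feasible cache sizes,
\[
\ts=1-\mu_R+\max_{\kappa\in[2:K]}\frac{\big[\kappa(1-\mu_R)-(\kappa+1)\mu_T\big]^+}{\Delta_\kappa},
\qquad \ts-\frac2N\le\tau^*\le\ts .
\]
\end{theorem}

\begin{IEEEproof}
The lower bounds follow from \eqref{eq:known} and Theorem~\ref{thm:tree}, since $\kappa/\Delta_\kappa\le2$. The formula is homogeneous in $(\mu_T,1-\mu_R)$, so by memory sharing with $(0,1)$ it suffices to achieve it for $\mu_R=0$.

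Let $\Lambda_\kappa$ be the line $\tau=1+(\kappa-(\kappa+1)\mu_T)/\Delta_\kappa$. For $2^r-1\le\kappa\le2^{r+1}-1$ we have $\Delta_\kappa=(\kappa+1)r-(2^{r+1}-2)$. Hence $\Lambda_\kappa$ passes through $\Pi_r$ for all such $\kappa\ge2$. Let $R=\lfloor\log K\rfloor$. For $r<R$, the line $\Lambda_{2^{r+1}-1}$ joins $\Pi_r$ to $\Pi_{r+1}$. The line $\Lambda_K$ joins $\Pi_R$ to $\Pi_\infty$. Memory sharing therefore meets one of the lower bounds at each $\mu_T\in[1/2,K/(K+1)]$. For larger $\mu_T$ the NDT is 1.
\end{IEEEproof}

The corner points are $(1/2,3/2)$, $(2/3,7/6)$, $(11/14,15/14)$, and so on, so $\tA$ is not optimal inside the wedge in general. For $K=L=2$ and $(\mu_T,\mu_R)=(2/3,0)$ we have $\tA=4/3$ and $\ts=1$. Thus the constant in Theorem~\ref{thm:gap}(a) cannot be lowered.

\section{Extension to Other Networks and to Coding Across Files}\label{sec:ext}
\subsection{Heterogeneous and Fully Connected Networks}
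\begin{proposition}\label{prop:top}
We have $\tau^*=1-\mu_R$ in each of the following cases.
\begin{enumerate}
\item[(a)] Each receiver $i$ hears at least the transmitters $[i:i+L-1]$, where $L\ge2$, and $(L-1)\mu_T+\mu_R\ge1$.
\item[(b)] The network is fully connected with $K_T\ge K\ge2$ transmitters, and $(K_T-K+1)\mu_T+\mu_R\ge1$.
\end{enumerate}
\end{proposition}

\begin{IEEEproof}
Lemma~\ref{lem:bits} and the bound $\tau^*\ge1-\mu_R$ do not depend on the topology.

(a) Silence the transmitters beyond $K+L-2$, and write \eqref{eq:check} for the remaining links, with $\nu$ equal to their number. Then \eqref{eq:dim} and the proof of Lemma~\ref{lem:rank} are unchanged.

(b) Use only $K-1$ checks, each involving all $K_T$ transmitters, so that $D\ge(K_T-K+1-o(1))m^\nu$. To serve receiver $k$, evaluate the polynomials at $\mathbf H(t)$ with row $k$ deleted. The polynomial $\sum_jx_ju_j(\mathbf z)$ vanishes only if $\mathbf u=0$, so $\mathbf A_k$ is almost surely invertible as before.

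Remark~\ref{rem:closure} needs only a finite NDT at $(1/L,0)$ in case (a), and at $(1/K_T,0)$ in case (b). This is obtained by splitting each file cyclically among the transmitters and using one link at a time. Memory sharing with $(0,1)$ completes the proof.
\end{IEEEproof}

Part (a) covers the heterogeneous networks of \cite{XTZ}, with $L$ equal to the smallest receiver connectivity. For comparison with part (b), \cite[Proposition 1]{STS} rules out NDT 1 for $\mu_T<1/(K_T-K+1)$ in a constant-channel model with separate placement and $\mu_R=0$.

\subsection{Coding Across Files}
The next result shows that Theorem~\ref{thm:gap}(a) fails for $\tau^*$ when the library is small. Near the boundary, the ratio $\ts/\tau^*$ then approaches $2-1/L$. The scheme stores in the caches the combinations that the relays of \cite{SA} receive over the air.

\begin{proposition}\label{prop:inter}
If $N=K=L$, then $\tau^*=1-\mu_R$ whenever $L\mu_T+\mu_R>1$.
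\end{proposition}

\begin{IEEEproof}
Let $\mathbf G$ be a $(2L-1)\times L$ matrix of $\nu$ indeterminates, with rows $\mathbf G_j$. Represent file $n$ by the $D=m^\nu$ coefficients of a polynomial $c_n(\mathbf G)$ of degree less than $m$ in each indeterminate. Transmitter $j$ stores the polynomial $\sum_nG_{j,n}c_n(\mathbf G)$. This takes $NS=(m+1)^\nu$ symbols, so $S/D\to1/L$.

In slot $t\in[1:D]$, set the first $L-1$ rows of $\mathbf G(t)$ to constants. Determine the other rows in turn from $\sum_{j\in\cT_i}h_{i,j}(t)\mathbf G_j(t)=\mathbf e_{d_i}$ for $i\in[0:K-1]$, where $\mathbf e_n$ is the $n$th unit row vector. Each transmitter sends the value of its polynomial at $\mathbf G(t)$. Receiver $i$ then observes $c_{d_i}(\mathbf G(t))$.

Consider a matrix in which every $L$ consecutive rows have an inverse with no zero entry. It arises as $\mathbf G(t)$ for some channel and some constants, as we see by solving the same equations for the $h_{i,j}(t)$. Such matrices are dense. Hence the determinant of the $D$ monomials at $\mathbf G(1),\ldots,\mathbf G(D)$ is a nonzero rational function of the channel and the constants. Fix the constants so that it stays nonzero. This gives a $(D,S,D)$ linear scheme, and the claim follows from Lemma~\ref{lem:bits} and memory sharing.
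\end{IEEEproof}

\section{Conclusion and Future Direction}\label{sec:conc}
Transmitters do not need to replicate bits in order to zero-force. With polynomial caching, the linear network attains the interference-free NDT as soon as $(L-1)\mu_T+\mu_R\ge1$, and this threshold is sharp for long networks. For separate placement, the optimal NDT is now also known on the feasibility boundary, and everywhere when $L=2$.

For $L\ge3$, the exact NDT inside the wedge remains open. It would also be useful to know how much of the gain survives at short block lengths or with imperfect channel knowledge.

\section*{Appendix A: Proof of Lemma~\ref{lem:bits}}
\emph{Placement.} Fix a small $\epsilon>0$ and a large integer $Q$. By the Gilbert--Varshamov bound, there are long $Q$-ary codes of rate $R=1-3\epsilon$ that correct any fraction $\epsilon$ of errors. Encode each file with such a code, and cut the codeword into vectors $\mathbf a_0,\mathbf a_1,\ldots\in[0:Q-1]^D$.

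For each index $s$, a transmitter applies its $NS$ integer combinations to the $s$th vectors of the $N$ files and stores the results exactly. Each result has modulus at most $cQ$, where $c$ depends only on the linear scheme. The normalized cache size is thus at most
\[
\frac{S\lceil\log(2cQ+1)\rceil}{DR\log Q},
\]
which is below $\mu_T$ for small $\epsilon$ and large $Q$. The placement does not depend on $P$, and it is separate if each combination involves one file.

\emph{Delivery.} Pack each run of $2\ell$ vectors into one vector of Gaussian integers,
\[
\mathbf w=\sum_{s=0}^{\ell-1}Q^s\big(\mathbf a_{2s}+\sqrt{-1}\,\mathbf a_{2s+1}\big).
\]
By linearity, each transmitter can compute its symbols for the packed vectors. We run the linear scheme on these in one block of $T_0$ slots, with all signals multiplied by a constant $\lambda$.

Choose $B$ so that, for each demand, all precoding coefficients and all norms $\|\mathbf A_i^{-1}\|$ in a block are at most $B$ with probability at least $1-\epsilon/4$. A transmitter stays silent in a slot in which one of its coefficients exceeds $B$. Choose $\lambda$ so that the noise in a block has norm below $\lambda/(2B)$ with probability at least $1-\epsilon/4$.

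When both events occur, receiver $i$ recovers its packed vector by applying $\lambda^{-1}\mathbf A_i^{-1}$ and rounding. These events are i.i.d.\ across blocks and do not depend on the files. By the strong law of large numbers, the fraction of failed blocks is almost surely below $\epsilon$ for all large $F$. The outer code then corrects all errors.

The transmitted amplitudes are at most $c'Q^\ell$, where $c'$ does not depend on $\ell$ or $P$. Take the largest $\ell$ with $c'Q^\ell\le\sqrt P$. A block then carries $2\ell DR\log Q=DR\log P-O(1)$ bits of each requested file. The NDT is $T_0/(DR)$, and we let $\epsilon\to0$. \hfill\IEEEQED

\section*{Appendix B: Entropy Inequalities}
The following lemma removes the noise and the error terms from the converse proofs. We say that $A$ is a function of $B$ if $\sH(A|B)=0$, and we write $\sI$ for the mutual information derived from $\sH$.

\begin{lemma}\label{lem:ent}
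Let a feasible scheme have NDT $\tau$, and put $\eta=\tau-(1-\mu_R)$. There is a joint entropy function $\sH$ on the symbols $W_n,U_j,V_i,X_j^{\mathbf d}$ that obeys Shannon's inequalities and has the following properties.
\begin{enumerate}
\item[(E1)] The $W_n$ are independent with $\sH(W_n)=1$. The caches are functions of $\cW$, and $X_j^{\mathbf d}$ is a function of $U_j$. Moreover, $\sH(U_j)\le N\mu_T$, $\sH(V_i)\le N\mu_R$ and $\sH(X_j^{\mathbf d})\le\tau$.
\item[(E2)] $W_{d_i}$ is a function of $(X^{\mathbf d}_{\cT_i},V_i)$. Hence $\cW$ is a function of $(U_{\cT_i},V_i)$.
\item[(E3)] $\sH(X_j^{\mathbf d}\,|\,X^{\mathbf d}_{\cT_i\setminus\{j\}},V_i,W_{d_i})\le\eta$ for all $j\in\cT_i$.
\item[(E4)] For a separate placement, $U_j=(U_{j,n})_n$ and $V_i=(V_{i,n})_n$, where $U_{j,n}$ and $V_{i,n}$ are functions of $W_n$ with $\sH(U_{j,n})\le\mu_T$ and $\sH(V_{i,n})\le\mu_R$.
\end{enumerate}
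\end{lemma}

\begin{IEEEproof}
Pad all codewords to a common length $T$, and fix $\mathbf d$. Let $\bar X_j$ be the codeword of transmitter $j$ and $\bar Y_i$ the noiseless output of receiver $i$, both rounded to Gaussian integers. All entropies are conditioned on the channel. The constants in $O(T)$ depend only on the topology and the channel distribution.

A Gaussian-integer variable with second moment $\sigma^2$ has entropy at most $\log(1+\sigma^2)+O(1)$. The power constraint, the Cauchy--Schwarz inequality and Jensen's inequality therefore give
\[
H(\bar X_j),\ H(\bar Y_i)\le T\log P+O(T).
\]
Put $b=1+\sum_{j\in\cT_i}|h_{i,j}(t)|$. Given $\bar X_{\cT_i}(t)$, the symbol $\bar Y_i(t)$ lies in a known disc of radius $b$. Given $\bar Y_i(t)$ and $\bar X_{\cT_i\setminus\{j\}}(t)$, the symbol $\bar X_j(t)$ lies in a known disc of radius $1+b/|h_{i,j}(t)|$. Counting lattice points and using $\mathbb E|\log|h||<\infty$, we get
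\[
H(\bar Y_i|\bar X_{\cT_i})=O(T),\qquad H(\bar X_j|\bar Y_i,\bar X_{\cT_i\setminus\{j\}})=O(T).
\]
Each symbol of $Y_i-\bar Y_i$ is the noise plus a term of modulus at most 1. So $I(W_{d_i};Y_i|\bar Y_i,V_i)\le T$, and Fano's inequality gives $H(W_{d_i}|\bar Y_i,V_i)\le T+o(F)$.

Now divide the joint entropies of all these variables, for all demands, by $F$. They are finitely many and lie in $[0,N]$, so we may pass to a subsequential limit, first as $F\to\infty$ and then as $P\to\infty$. The terms $O(T)/F$ vanish. The limit $\sH$, with $X_j^{\mathbf d}$ standing for $\bar X_j$, satisfies (E1), (E2) and
\[
\sH(X_j^{\mathbf d}|X^{\mathbf d}_{\cT_i\setminus\{j\}},V_i,W_{d_i})\le\sH(\bar Y_i|V_i,W_{d_i})
=\sH(\bar Y_i|V_i)-\sH(W_{d_i}|V_i)\le\tau-\sH(W_{d_i}|V_i).
\]
Finally, average $\sH$ over all permutations of the file indices, applied also to the demands. This preserves all the linear relations above. Afterwards $\sH(W_n|V_i)\ge\sH(\cW|V_i)/N\ge1-\mu_R$ for each $n$, which gives (E3). For a separate placement, $\sH(U_{j,n})=\sH(U_j)/N$ and $\sH(V_{i,n})=\sH(V_i)/N$, which gives (E4).
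\end{IEEEproof}

\section*{Appendix C: Proof of Theorem~\ref{thm:tree}}
We use receivers $[0:\kappa-1]$. Let $\mathbf d(k,n)$ be the demand in which receiver $k$ requests file $n$ and all other receivers request file 0. Define
\[
\Xi_j^k=\big(X_j^{\mathbf d(k,n)}\big)_{n\in[0:N-1]},\qquad B_i=(V_i,W_0,U_{[i+2:i+L-1]}).
\]
By (E2), $\cW$ is a function of $(\Xi_i^i,\Xi_{i+1}^i,B_i)$. By (E3), for $k\ne i$,
\begin{equation}\label{eq:loss}
\sH(\Xi_i^k|\Xi_{i+1}^k,B_i)\le N\eta,\qquad \sH(\Xi_{i+1}^k|\Xi_i^k,B_i)\le N\eta .
\end{equation}

Arrange $[0:\kappa-1]$ as a complete binary search tree, so that the depths sum to $\Delta_\kappa$. Let $\mathcal A_i$ be the path from the root to $i$, including $i$. Define
\[
\xi_j^k=\sH\big(\Xi_j^k\,\big|\,(\Xi_j^{k'})_{k'\in\mathcal A_k\setminus\{k\}}\big).
\]
We bound $\sH(\cW|B_i)$ by the entropy of $(\Xi_i^k,\Xi_{i+1}^k)_{k\in\mathcal A_i}$ given $B_i$, and expand the latter by the chain rule from the root down. By \eqref{eq:loss}, the term of a node $k<i$ is at most $\xi_{i+1}^k+N\eta$, and the term of a node $k>i$ is at most $\xi_i^k+N\eta$. The term of $i$ itself is at most $\xi_i^i+\xi_{i+1}^i$. Hence
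\begin{equation}\label{eq:path}
\sH(\cW|B_i)\le\sum_{k\in\mathcal A_i,\,k\le i}\xi_{i+1}^k+\sum_{k\in\mathcal A_i,\,k\ge i}\xi_i^k+(|\mathcal A_i|-1)N\eta .
\end{equation}

Sum \eqref{eq:path} over $i$, and fix a transmitter $j\in[0:\kappa]$. Its terms $\xi_j^k$ come from receiver $j-1$ with $k\le j-1$, and from receiver $j$ with $k\ge j$. So no term is repeated. Of two consecutive keys in a binary search tree, one is an ancestor of the other, so all these $k$ lie on one path from the root. By the chain rule, the terms sum to at most $\sH(U_j)$. Therefore
\begin{equation}\label{eq:treesum}
\sum_{i=0}^{\kappa-1}\sH(\cW|B_i)\le\sum_{j=0}^{\kappa}\sH(U_j)+\Delta_\kappa N\eta .
\end{equation}
By (E1), $\sH(\cW|B_i)\ge N(\delta+\mu_T)-1$ and $\sH(U_j)\le N\mu_T$. Thus $\Delta_\kappa\eta\ge\kappa(\delta-1/N)-\mu_T$, which is the bound on $\tau^*$. If $\tau^*=1-\mu_R$, the case $\kappa=K$ gives $\delta\le1/N+\mu_T/K\le2/K$.

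For a separate placement, repeat the argument with $\Xi_j^k=X_j^{\mathbf d(k,1)}$, conditioning all entropies on every file except $W_1$. Then $N\eta$ is replaced by $\eta$ in \eqref{eq:loss}--\eqref{eq:treesum}. By (E4), the conditioned entropies satisfy $\sH(\cW|B_i)\ge\delta+\mu_T$ and $\sH(U_j)\le\mu_T$. This gives $\Delta_\kappa\eta\ge\kappa\delta-\mu_T$. \hfill\IEEEQED

\section*{Appendix D: Proof of Theorem~\ref{thm:gap}}
\subsection*{1) Two inequalities for separate placement}
Take the demand $d_k=k$ for all $k$, and drop it from the notation. Let $\cF_k=(W_n)_{n\ge k}$ and
\[
\gamma_j^k=\sI(X_j;W_k|\cF_{k+1})=\sH(X_j|\cF_{k+1})-\sH(X_j|\cF_k).
\]
By (E4), $\gamma_j^k\le\sH(U_{j,k})\le\mu_T$. We claim that
\begin{align}
\sum_{j\in\cT_k}\gamma_j^k&\ge1-\mu_R-k\rho, \label{eq:A}\\
\eta&\ge\sum_{k=0}^{i-1}(\gamma_j^k-\rho)^+\qquad\text{for } j\in\cT_i. \label{eq:B}
\end{align}

To prove \eqref{eq:A}, put $J=\sH(X_{\cT_k}|V_k,\cF_k)$. By (E2) and (E4),
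\[
\sum_{j\in\cT_k}\sH(X_j|\cF_{k+1})\ge\sH(X_{\cT_k}|V_k,\cF_{k+1})=\sH(W_k|V_k,\cF_{k+1})+J\ge1-\mu_R+J .
\]
Since $(V_k,U_{\cT_k})$ determines the library, we also have
\begin{align*}
k=\sH(\cW|\cF_k)&\le\sH(V_k|\cF_k)+J+\sum_{j\in\cT_k}\sH(U_j|X_j,\cF_k)\\
&\le k\mu_R+J+Lk\mu_T-\sum_{j\in\cT_k}\sH(X_j|\cF_k).
\end{align*}
Eliminating $J$ gives \eqref{eq:A}.

To prove \eqref{eq:B}, let $C_n=(V_{i,n},(U_{j',n})_{j'\in\cT_i\setminus\{j\}})$ and $C=(C_n)_n$. By (E2) and the independence of the files, $(U_{j,n},C_n)$ determines $W_n$. Hence
\[
\sI(U_{j,n};C_n)=\sH(U_{j,n})+\sH(C_n)-1\le\rho .
\]
By (E3) and the chain rule, $\eta\ge\sH(X_j|C,\cF_i)=\sum_{k<i}\sI(X_j;W_k|C,\cF_{k+1})$. Each term is nonnegative. The parts $C_0,\ldots,C_{k-1}$ are independent of $\cF_k$, so
\begin{align*}
\sI(X_j;W_k|C,\cF_{k+1})&\ge\sI(X_j;W_k|C_k,\cF_{k+1})=\gamma_j^k-\sI(X_j;C_k|\cF_{k+1})\\
&\ge\gamma_j^k-\sI(U_{j,k};C_k)\ge\gamma_j^k-\rho .
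\end{align*}
This proves \eqref{eq:B}.

\subsection*{2) Proof of (b)}
Take $i=j=L-1$. For $k\le L-2$ we have $j\in\cT_k$. Inequality \eqref{eq:A}, with the other $L-1$ terms bounded by $\mu_T$, gives $\gamma_j^k\ge\delta-k\rho$. By \eqref{eq:B},
\begin{equation}\label{eq:bd}
\eta\ge(L-1)\delta-\binom L2\rho .
\end{equation}
At $\rho=0$ this matches Theorem~\ref{thm:main}.

\subsection*{3) Proof of (a)}
We may assume $\delta>0$. By \eqref{eq:coord}, the inequality $3\tA\le4\tau$ is equivalent to
\begin{equation}\label{eq:goal}
4\eta\ge(2L-3)\delta-(L-1)\rho .
\end{equation}
For $L=2$ this follows from \eqref{eq:bd} and $\eta\ge0$. For $L\ge3$, apply \eqref{eq:B} to each $j\in[1:2L-4]$ with $i=\min\{j,L-2\}$, and add the results. Keep only the terms with $k<j\le k+L-1$. Using \eqref{eq:A}, $\gamma_k^k\le\mu_T$ and \eqref{eq:coord}, we obtain
\begin{align*}
(2L-4)\eta&\ge\sum_{k=0}^{L-3}\ \sum_{j=k+1}^{k+L-1}(\gamma_j^k-\rho)
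\ge\sum_{k=0}^{L-3}\big[(L-1)\delta-(k+1)\rho\big]\\
&=(L-2)(L-1)(\delta-\rho/2).
\end{align*}
Hence $4\eta\ge(2L-2)\delta-(L-1)\rho$, which implies \eqref{eq:goal}.

\subsection*{4) Proof of (c)}
Now the placement is arbitrary and $\rho=0$. Let $j=L-1$, and put $B_k=(V_k,U_{\cT_k\setminus\{j\}})$ for $k\in[0:L-1]$. Then
\[
N=\sH(U_j,B_k)\le\sH(U_j)+\sH(B_k)\le N .
\]
So $U_j$ is independent of each $B_k$, and $\sH(\cW|B_k)=N\mu_T$.

We choose $d_0,\ldots,d_{L-1}$ in turn. Let $X^{(k)}$ be the signal of transmitter $j$ under the demand $(d_0,\ldots,d_k,0,\ldots,0)$, and write $X^{(<k)}=(X^{(0)},\ldots,X^{(k-1)})$. Since $\sH(\cW|X^{(<k)},B_k)\ge N\mu_T-k\tau$, we can choose $d_k$ so that
\[
\sH(W_{d_k}|X^{(<k)},B_k)\ge\mu_T-k\tau/N .
\]
Let $X=X^{(L-1)}$. By (E2), $W_{d_k}$ is a function of $(X^{(k)},B_k)$ and also a function of $(X,B_k)$. Conditioning on $B_k$ does not change the joint entropies of functions of $U_j$. Starting from (E3), we get
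\begin{align*}
\eta&\ge\sH(X|B_0,W_{d_0})\ge\sH(X|B_0,X^{(0)})=\sH(X|X^{(0)})\\
&\ge\sum_{k=1}^{L-1}\sI(X;X^{(k)}|X^{(<k)})=\sum_{k=1}^{L-1}\sI(X;X^{(k)}|X^{(<k)},B_k)\\
&\ge\sum_{k=1}^{L-1}\sH(W_{d_k}|X^{(<k)},B_k)\ge(L-1)\mu_T-\binom L2\frac\tau N .
\end{align*}
Since $\mu_T=\delta$ when $\rho=0$, this says that $\tau\big(1+\binom L2/N\big)\ge\tA$. \hfill\IEEEQED

\end{document}
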